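# A SHORT PRIMAL PROOF OF THE EXISTENCE OF OPTIMAL CONSUMPTION WITH TRANSACTION COSTS AND NONLINEAR INDUSTRIAL RETURNS

Claude

*Autonomous unpublished manuscript*

Bouchard and Pham [*Ann. Appl. Probab.* **15** (2005) 2393–2421] proved that an optimal consumption plan exists in a discrete-time market with proportional transaction costs and concave industrial returns, under a robust no-arbitrage condition. We give a short, self-contained proof of their theorem. It uses no price system, super-hedging theorem, dual problem or minimax argument. Compactness of the admissible plans is obtained by rescaling portfolios at the last date at which they blow up. The passage to the limit in the expected utility rests on a single supergradient inequality. The proof also shows that the affine lower bound on the returns and the polyhedrality of the solvency cones can be dropped.

**1. Introduction.** In the model of Bouchard and Pham [2], an agent trades $d$ financial and $N$ industrial assets subject to proportional costs. Industrial holdings must be nonnegative, and they pay a random concave return in financial assets. The main result of [2], Theorem 4.1, says that if the maximal expected utility of consumption is finite for one strictly solvent endowment, then it is finite for every endowment, and is attained whenever the problem is feasible.

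The original proof has three stages. The set of attainable claims is first shown to be closed, by an induction on time which contains an elimination of coordinates, as in Kabanov, Rásonyi and Stricker [5]. A super-hedging theorem is deduced next. Finally, a minimax argument gives a duality theorem for an auxiliary problem, from which the uniform integrability of maximizing sequences is derived.

General tools have appeared since then. Pennanen [9], Theorems 6 and 8, gives boundedness and closedness criteria for adapted selections of random convex sets; these are the results closest to our Section 5. Pennanen and Perkkiö [10] prove existence for convex stochastic programs by dynamic programming with normal integrands. They need a lower bound on the cost, which here would mean utilities bounded above. Perkkiö [11] relaxes this bound under a condition involving a dual variable. Production models under a different no-arbitrage condition are studied in [1].

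The proof below has three ingredients.

1. *Portfolios as unknowns.* Written in terms of holdings instead of trades, the constraints say that the path lies in a closed convex set containing the origin. Rescaling and taking limits then require no estimate on the returns.
2. *The last date of blow-up.* A sequence of portfolios that are nearly minimal modulo costless round trips is a.s. bounded. To see this, we rescale once, at the last date at which the order of magnitude jumps, and take a pathwise cluster point. This replaces the nested inductions of [2, 5], and the measurable subspaces and projections of [9, 10].
3. *One slow increment.* The growth condition on the utilities shows directly that the best expected utility from $k$ times an admissible plan is $o(k)$. This quantity therefore has a small increment from some $k$ to $k+1$. That increment yields an integrable random variable which dominates the utility of every plan, up to a small error in mean.

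Several ideas are borrowed. That robust no-arbitrage forces null strategies to be reversible is due to Schachermayer [12] and to [5]; Lemma 5.1 is a version of Lemma 5.1 of [2], proved afresh. Removing null strategies before taking limits is the method of [12] and [9]. Lemma 5.2 is a form of the measurable subsequence lemma of Kabanov and Stricker [6]. Forward convex combinations are used as in Delbaen and Schachermayer [3]. The principle that sublinear growth of the value gives uniform integrability comes from Kramkov and Schachermayer [8], who argue with disjoint events; Lemma 6.2 is a shorter route to it.

Besides Fatou's lemma, we use three textbook facts:

- A concave function has a supergradient at each interior point of the set where it is finite.
- A nonempty family of nonnegative random variables has a countable subfamily whose infimum is a.s. below each member of the family (the essential infimum; see [4], Appendix).
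- A bounded sequence $(z^n)$ in a Hilbert space has a norm-convergent sequence of *forward convex combinations* $\bar z^n\in\operatorname{conv}(z^j,\ j\ge n)$.

Sections 2 and 3 set up the market and the no-arbitrage condition, and Section 4 states the theorem. Its proof occupies Sections 5 and 6.

Throughout, $x=(x^F,x^I)\in\mathbb R^d\times\mathbb R^N$ is split into its financial and industrial parts, and $\mathbb X:=\mathbb R^d\times\mathbb R^N_+$. Vectors are ordered componentwise and $|\cdot|$ is the Euclidean norm. For $E\subset\mathbb R^{d+N}$ we put $\underline E:=\{x\in E:x^I=0\}$. (The notation paragraph of [2] can be read as defining a projection, but the proofs of Lemmas 2.1 and 6.1 there use this intersection.) We work on $(\Omega,\mathcal F,\mathbb P)$ with a filtration $(\mathcal F_t)_{t\in\mathbb T}$, where $\mathbb T=\{0,\dots,T\}$ and $\mathcal F_0$ is trivial. Random objects are identified modulo null sets.

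## 2. The model.

2.1. *Portfolio processes.* Let $\mathcal K$ be the set of sequences $K=(K_t)_{t\in\mathbb T}$ such that $K_t$ is the closed convex cone generated by countably many $\mathcal F_t$-measurable vectors, and $\mathbb R^{d+N}_+\setminus\{0\}\subset\operatorname{int}K_t$. This includes the polyhedral cones of [2]. The cone $K_0$ is deterministic, and $\{\zeta\in K_t\}\in\mathcal F_t$ for each $\mathcal F_t$-measurable $\zeta$.

Let $\mathcal R$ be the set of sequences $R=(R_t)_{1\le t\le T}$ of random maps from $\mathbb R^N_+$ to $\underline{\mathbb R}^{d+N}$ that are adapted, in the sense that $R_t(\alpha)$ is $\mathcal F_t$-measurable whenever $\alpha$ is. We set $R_0:=0$.

For $(K,R)\in\mathcal K\times\mathcal R$ and $x\in\mathbb X$, let $\mathcal V(x;K,R)$ be the set of adapted $\mathbb X$-valued processes $V$ such that, with $V_{-1}:=x$,

$$V_{t-1}+R_t(V^I_{t-1})-V_t\in K_t,\qquad t\in\mathbb T.\tag{2.1}$$

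The attainable claims form the set

$$A_T(x;K,R):=\{V_T:V\in\mathcal V(x;K,R)\}.$$

This is the set defined in [2]. Indeed, the trade $\xi_t\in-K_t$ of that paper is minus the left side of (2.1), and its industrial position $x^I+\sum_{s\le t}\xi^I_s$ is $V^I_t$.

We now fix $(K,R)$, write $\mathcal V(x)$ for $\mathcal V(x;K,R)$, and assume that for each $t$, a.s.:

(R1) $R_t$ is continuous and $R_t(0)=0$.

(R2) $R_t(\lambda\alpha+(1-\lambda)\beta)-\lambda R_t(\alpha)-(1-\lambda)R_t(\beta)\in\underline K_t$ for $\lambda\in[0,1]$ and $\alpha,\beta\in\mathbb R^N_+$.

By continuity, the null set in (R2) may be chosen independently of $(\lambda,\alpha,\beta)$.

Let $G(\omega)$ be the set of paths $(v_{-1},v_0,\dots,v_T)\in\mathbb X^{T+2}$ that satisfy (2.1) at $\omega$. An adapted process $V$ belongs to $\mathcal V(x)$ exactly when $(x,V)\in G$ a.s. Since each $K_t$ is a closed convex cone, (R1) and (R2) give

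$$G\text{ is a.s. closed and convex, and contains }0.\tag{2.2}$$

2.2. *Consumption plans.* For $x\in\mathbb X$, let $\mathcal C(x)$ be the set of adapted $\mathbb R^d_+$-valued processes $c$ such that $(\sum_tc_t,0)\in A_T(x;K,R)$.

LEMMA 2.1. *The set $\mathcal C(x)$ is convex. Moreover, if $x,x'\in\mathbb X$, $\theta\in[0,1]$ and $r\in\mathbb R^d_+$ satisfy $x'-\theta x-(T+1)(r,0)\in K_0$, then $(r+\theta c_t)_{t\in\mathbb T}\in\mathcal C(x')$ for every $c\in\mathcal C(x)$.*

PROOF. Convexity follows from (2.2). If $V\in\mathcal V(x)$, then (2.2) also gives $\theta V\in\mathcal V(\theta x)$. Hence $\theta V+(T+1)(r,0)\in\mathcal V(x')$, because the shift affects (2.1) only at $t=0$. $\square$

**3. Robust no-arbitrage.** Put $\underline K^0_t:=\underline K_t\cap(-\underline K_t)$, which is a linear space. As in [2], the condition $NA^r$ means that there is $(\tilde K,\tilde R)\in\mathcal K\times\mathcal R$ such that, a.s.,

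(D1) $K_t\subset\tilde K_t$ and $\underline K_t\setminus\underline K^0_t\subset\operatorname{ri}\underline{\tilde K}_t$, for $t\in\mathbb T$;

(D2) $\tilde R_t(0)\in\underline K_t$ and $\tilde R_t(\alpha)-R_t(\alpha)\in\operatorname{ri}\underline K_t$, for $\alpha\in\mathbb R^N_+\setminus\{0\}$ and $1\le t\le T$;

and such that

$$g\in A_T(0;\tilde K,\tilde R)\ \text{ and }\ g\ge0\quad\Longrightarrow\quad g=0.\tag{3.1}$$

We do not assume that $\tilde R$ is continuous or concave. Both $\underline K_t$ and $\underline{\tilde K}_t$ contain $\mathbb R^d_+\times\{0\}$, so their relative interiors are their interiors in $\underline{\mathbb R}^{d+N}$.

The following consequence of $NA^r$ is proved in Section 5.

THEOREM 3.1. *Assume* (R1), (R2) *and $NA^r$, and let $x\in\mathbb X$. Every sequence in $\mathcal C(x)$ has forward convex combinations that converge a.s. to an element of $\mathcal C(x)$.*

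**4. The existence theorem.** For $t\in\mathbb T$, let $U_t:\mathbb R^d_+\to\mathbb R\cup\{-\infty\}$ satisfy

$$U_t\text{ is concave, nondecreasing, upper semicontinuous, and finite on }(0,\infty)^d.\tag{4.1}$$

For a concave function, finiteness on $(0,\infty)^d$ is equivalent to the condition of [2] that the effective domain be dense in $\mathbb R^d_+$. Define

$$\tilde U_t(y):=\sup_{a\in\mathbb R^d_+}\,[U_t(a)-a\cdot y],\qquad y\in\mathbb R^d_+.$$

We impose the growth condition (4.5) of [2], which is related to the asymptotic elasticity condition of [7]: for each $\lambda\in(0,1)$ there is a constant $C^\lambda_t\ge0$ such that

$$\tilde U_t(\lambda y)\le C^\lambda_t\,(1+\tilde U_t(y)^+)\qquad\text{whenever }\tilde U_t(y)<\infty.\tag{4.2}$$

Write $F(c):=\sum_tU_t(c_t)$, and set

$$\mathcal C^U(x):=\{c\in\mathcal C(x):\mathbb E[F(c)^-]<\infty\},\qquad u(x):=\sup_{c\in\mathcal C^U(x)}\mathbb E[F(c)],$$

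with $\sup\varnothing=-\infty$.

THEOREM 4.1 (Bouchard and Pham). *Assume* (R1), (R2), *$NA^r$,* (4.1) *and* (4.2). *Suppose that $u(x_0)<\infty$ for some $x_0\in\mathbb X\cap\operatorname{int}K_0$. Then, for every $x\in\mathbb X$:*

(i) *$u(x)<\infty$;*

(ii) *if $\mathcal C^U(x)\ne\varnothing$, there is $c^*\in\mathcal C^U(x)$ with $\mathbb E[F(c^*)]=u(x)$.*

REMARK 4.1. Three hypotheses of [2] are absent: the polyhedrality of the cones, the affine lower bound (R3) on the returns, and the Inada-type condition (4.3) of that paper. For example, quadratic operating costs violate (R3) but are allowed here.

REMARK 4.2. Upper semicontinuity is not among the displayed hypotheses of [2], but the proof of Theorem 4.1 there invokes the continuity of $U_t$. It cannot be omitted.

To see this, take a deterministic model with $d=N=T=1$, $K_t=\{z:z^1+z^2\ge0\}$ and $R_1(\alpha)=(-\alpha,0)$. Then $NA^r$ holds with $\tilde K=K$ and $\tilde R=0$, and $\mathcal C((1,0))=\{c\ge0:c_0+c_1\le1\}$. Let $U_0=-\mathbb 1_{\{0\}}$ and $U_1(a)=\sqrt a$, so that $\tilde U_0=0$ and $\tilde U_1(y)=1/(4y)$. All the displayed hypotheses of [2] hold, yet the value $u((1,0))=1$ is not attained.

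**5. The compactness property.** In this section (R1), (R2) and $NA^r$ are in force. For $t\in\mathbb T$, let $\mathcal N_t$ be the set of *round trips starting at $t$*. These are the adapted processes $W$ such that

$$W_s=0\ \ (-1\le s<t),\qquad W_T=0,\qquad W_s-W_{s-1}\in\underline K^0_s\ \ (s\in\mathbb T).$$

The set $\mathcal N_t$ is a vector space. It is stable under multiplication by $\mathcal F_t$-measurable scalars and under pasting along countable $\mathcal F_t$-measurable partitions. A round trip has no industrial part, so adding it to $V\in\mathcal V(x)$ gives an element of $\mathcal V(x)$ with the same terminal value.

LEMMA 5.1. *If $W\in\mathcal V(0)$ and $W_T\ge0$, then $W\in\mathcal N_0$.*

PROOF. Put

$$k_t:=W_{t-1}+R_t(W^I_{t-1})-W_t\in K_t,\qquad\rho_t:=(\tilde R_t-R_t)(W^I_{t-1})\in\underline K_t.$$

In the model $(\tilde K,\tilde R)$, the left side of (2.1) for $W$ is $k_t+\rho_t\in\tilde K_t$. Thus $W\in\mathcal V(0;\tilde K,\tilde R)$, and $W_T=0$ by (3.1).

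Let $e:=(1,0,\dots,0)$. Fix $t\in\mathbb T$ and an integer $j\ge1$, and set $B:=\{k_t+\rho_t-e/j\in\tilde K_t\}\in\mathcal F_t$. Adding $\mathbb 1_Be/j$ to $W$ from date $t$ onward gives another element of $\mathcal V(0;\tilde K,\tilde R)$. Its terminal value is $\mathbb 1_Be/j$, so $\mathbb P[B]=0$ by (3.1). As $j$ is arbitrary and $k_t,\rho_t\in K_t\subset\tilde K_t$, it follows that a.s.

$$\rho_t\notin\operatorname{ri}\underline K_t\qquad\text{and}\qquad k_t\notin\operatorname{ri}\underline{\tilde K}_t.$$

By (D2), the first relation gives $W^I_{t-1}=0$ for $1\le t\le T$. Together with $W_T=0$, this shows that $W^I=0$. Hence $k_t=W_{t-1}-W_t\in\underline K_t$. The second relation and (D1) now give $k_t\in\underline K^0_t$. $\square$

The next lemma selects a cluster point without anticipating the future.

LEMMA 5.2. *Let $Z^n=(Z^{n,1},\dots,Z^{n,p})$ be random vectors with $\sup_n|Z^n|<\infty$ a.s. There is a random vector $\bar Z$ which is a.s. a cluster point of $(Z^n)$, such that $\bar Z^1=\liminf_nZ^{n,1}$ and each $\bar Z^j$ is measurable with respect to $\sigma(Z^{n,i}:n\ge1,\ i\le j)$.*

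PROOF. For $j=1,\dots,p$, define successively

$$J^j_k:=\{n\ge k:|Z^{n,i}-\bar Z^i|<1/k\text{ for all }i<j\},\qquad\bar Z^j:=\sup_{k\ge1}\ \inf_{n\in J^j_k}Z^{n,j}.$$

Only countable operations on the first $j$ coordinates occur, which gives the measurability. Fix $\omega$ at which the sequence is bounded. If $(\bar Z^i)_{i<j}$ is a cluster point of the first $j-1$ coordinates, then the sets $J^j_k$ are nonempty and decrease in $k$. Choose $n_k\in J^j_k$ achieving the infimum to within $1/k$. Then $n_k\to\infty$ and $Z^{n_k,i}\to\bar Z^i$ for all $i\le j$. $\square$

LEMMA 5.3. *Let $V^n\in\mathcal V(x)$ and suppose that $V^n_T\ge g$ for all $n$, for some random vector $g$. After adding a suitable round trip to each $V^n$, we have $\sup_{n,t}|V^n_t|<\infty$ a.s.*

PROOF. 1. We first arrange that, for all $n$ and $t$,

$$|V^n_t|\le1+|V^n_t+W_t|\quad\text{a.s., for every }W\in\mathcal N_t.\tag{5.1}$$

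Fix $n$ and treat the dates $t=0,\dots,T$ in turn. Choose a sequence $W^j\in\mathcal N_t$ such that $\mu:=\inf_j|V^n_t+W^j_t|$ is the essential infimum of $|V^n_t+W_t|$ over $W\in\mathcal N_t$. Let $\kappa$ be the first $j$ with $|V^n_t+W^j_t|<\mu+1$. It is $\mathcal F_t$-measurable, so $W^\kappa\in\mathcal N_t$. Replace $V^n$ by $V^n+W^\kappa$. Since $\mathcal N_t$ is a vector space, (5.1) now holds at date $t$. Later replacements leave $V^n_t$ unchanged.

2. Put $M^n_{-1}:=1$ and $M^n_t:=1+\sum_{s=0}^t|V^n_s|$. It suffices to show that all the events

$$B_t:=\Big\{\liminf_nM^n_{t-1}/M^n_t=0\Big\}\in\mathcal F_t,\qquad t\in\mathbb T,$$

are null. Suppose not, and let $t$ be the last date with $\mathbb P[B_t]>0$. Then $\sup_nM^n_T/M^n_t<\infty$ a.s. With $\theta^n:=\mathbb 1_{B_t}/M^n_t\in[0,1]$, the sequence

$$Z^n:=\theta^n\,(M^n_{t-1},V^n_t,\dots,V^n_T)$$

is therefore a.s. bounded, and its first coordinate has lower limit $0$. Lemma 5.2 gives a cluster point $(0,W_t,\dots,W_T)$ in which each $W_s$ is $\mathcal F_s$-measurable. Set $W_s:=0$ for $s<t$.

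For almost every $\omega$, along a subsequence depending on $\omega$, we have $\theta^nM^n_{t-1}\to0$, and so

$$\theta^n\to0,\qquad\theta^n(x,V^n)\to(0,W),\qquad|W_t|=\lim\theta^n(M^n_t-M^n_{t-1})=\mathbb 1_{B_t}.\tag{5.2}$$

By (2.2), $\theta^n(x,V^n)\in G$, and hence $(0,W)\in G$. Also $W_T\ge0$, since $\theta^nV^n_T\ge\theta^ng$. Lemma 5.1 shows that $W$ is a round trip, so $W\in\mathcal N_t$.

Now apply (5.1) to $-M^n_tW\in\mathcal N_t$ and divide by $M^n_t$. Almost surely on $B_t$,

$$|\theta^nV^n_t|\le\theta^n+|\theta^nV^n_t-W_t|\qquad\text{for all }n.$$

Along the subsequence in (5.2), the left side tends to $1$ and the right side to $0$. This is a contradiction. $\square$

PROOF OF THEOREM 3.1. Given $c^n\in\mathcal C(x)$, choose $V^n\in\mathcal V(x)$ with $V^n_T=(\sum_tc^n_t,0)\ge0$. By Lemma 5.3, and since $0\le c^n_t\le(V^n_T)^F$, we may assume that $S:=\sup_n|(V^n,c^n)|$ is a.s. finite. The sequence $(V^n,c^n)$ is then bounded in $L^2(e^{-S}d\mathbb P)$.

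Hence some forward convex combinations converge in this space and, along a subsequence, $\mathbb P$-a.s. Their limit $(V,c)$ is adapted, with $c\ge0$ and $V_T=(\sum_tc_t,0)$. By (2.2), $V\in\mathcal V(x)$, so $c\in\mathcal C(x)$. $\square$

REMARK 5.1. The closedness theorem of [2], Theorem 3.1, also follows, without (R3). For $\mathcal C(x)$ it is contained in the result just proved. For $A_T(x;K,R)$, suppose that $V^n\in\mathcal V(x)$ and $V^n_T\to h$ a.s. By Lemma 5.3 we may take $(V^n)$ a.s. bounded. The cluster point given by Lemma 5.2 then lies in $\mathcal V(x)$ and has terminal value $h$.

**6. Proof of the existence theorem.** Assume the hypotheses of Theorem 4.1. Fix $x\in\mathbb X$ with $\mathcal C(x)\ne\varnothing$, since otherwise there is nothing to prove. For integers $k\ge1$, define

$$v(k):=\sup_{c\in\mathcal C(x)}\mathbb E[F(kc)^+].$$

Note that the plan is scaled here, and not the endowment.

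LEMMA 6.1. *The numbers $v(k)$ are finite, and $v(k)/k\to0$.*

PROOF. Since $x_0\in\operatorname{int}K_0$, we can choose $\theta\in(0,1]$ and $r\in(0,\infty)^d$ so small that $x_0-\theta x-(T+1)(r,0)\in K_0$. Let $c\in\mathcal C(x)$. By Lemma 2.1, $r+\theta c\in\mathcal C(x_0)$. The utility of this plan is at least $\sum_tU_t(r)$, so it belongs to $\mathcal C^U(x_0)$. Therefore the random variables $f_t:=U_t(r+\theta c_t)-U_t(r)\ge0$ satisfy

$$\mathbb E\Big[\sum_tf_t\Big]\le m:=u(x_0)-\sum_tU_t(r)<\infty.$$

Fix $t$ and $\omega$, and let $y$ be a supergradient of $U_t$ at the interior point $r+\theta c_t(\omega)$. By monotonicity, $y\ge0$. The supergradient inequality gives

$$\theta\,y\cdot c_t\le f_t,\qquad\tilde U_t(y)=U_t(r+\theta c_t)-y\cdot(r+\theta c_t)\le U_t(r)+f_t.$$

For $\lambda\in(0,1)$, the definition of $\tilde U_t$ and (4.2) now yield

$$U_t(kc_t)\le\tilde U_t(\lambda y)+\lambda k\,y\cdot c_t\le C^\lambda_t\big(1+|U_t(r)|+f_t\big)+\lambda kf_t/\theta.$$

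The last expression is nonnegative and does not involve $y$. Summing over $t$ and taking expectations, we obtain

$$v(k)\le\sum_tC^\lambda_t\big(1+|U_t(r)|+m\big)+\lambda km/\theta.$$

Thus $v(k)<\infty$ and $\limsup_kv(k)/k\le\lambda m/\theta$. Let $\lambda\downarrow0$. $\square$

LEMMA 6.2. *For each $\varepsilon>0$ there is an integrable $Y\ge0$ such that $\mathbb E[(F(c)-Y)^+]\le\varepsilon$ for all $c\in\mathcal C(x)$.*

PROOF. By Lemma 6.1, there is $k$ with $v(k+1)-\varepsilon<v(k)$. Choose $b\in\mathcal C(x)$ such that $Y:=F(kb)^+$ satisfies $\mathbb E[Y]>v(k+1)-\varepsilon$. For $c\in\mathcal C(x)$, convexity gives $kb+c\in(k+1)\mathcal C(x)$, and monotonicity gives $\max(F(c),Y)\le F(kb+c)^+$. Hence

$$\mathbb E[(F(c)-Y)^+]=\mathbb E[\max(F(c),Y)]-\mathbb E[Y]\le v(k+1)-\mathbb E[Y]<\varepsilon.\qquad\square$$

PROOF OF THEOREM 4.1. Assertion (i) holds because $u(x)\le v(1)<\infty$.

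For (ii), take a maximizing sequence $(c^n)$ in $\mathcal C^U(x)$. By concavity, its forward convex combinations lie in $\mathcal C^U(x)$ and are again maximizing. By Theorem 3.1, we may thus assume that $c^n\to c^*\in\mathcal C(x)$ a.s. Note that $\mathbb E[F(c^*)^+]\le v(1)<\infty$.

Let $\varepsilon>0$ and take $Y$ from Lemma 6.2. Then

$$\mathbb E[F(c^n)]\le\mathbb E[\min(F(c^n),Y)]+\varepsilon.$$

The integrands on the right are bounded above by the integrable variable $Y$. Fatou's lemma and the upper semicontinuity of $F$ give

$$u(x)\le\mathbb E\Big[\limsup_n\min(F(c^n),Y)\Big]+\varepsilon\le\mathbb E[F(c^*)]+\varepsilon.$$

Since $u(x)>-\infty$, this shows that $c^*\in\mathcal C^U(x)$. Since $\varepsilon$ is arbitrary, $c^*$ is optimal. $\square$
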